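\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem*{theorem}{Theorem}
\newtheorem*{remark}{Remark}

\begin{document}

\title[]{\sc Indicator functions with ``small'' spectrum:
             a category proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short category proof of the Nazarov--Olevskii theorem that
some set of finite positive measure on the line has an indicator
function with spectrum of density zero.
\end{abstract}
\maketitle

\section{The result}

For $f\in L^1(\R)$, put $\wh f(\xi):=\int_\R f(t)e^{-i\xi t}\,dt$ and
let $\spec f$, the spectrum of $f$, be the closure of
$\{\wh f\ne0\}$. We write $|S|$ for Lebesgue measure and $\|\cdot\|$
for the norm in the real space $L^2(\R)$.

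A non-zero function cannot have both support and spectrum of finite
measure \cite{Ben85}, \cite{AB77}. For this and other forms of the
uncertainty principle, see \cite{HJ94}.

Still, Kargaev \cite{Kar82} found a non-zero integrable indicator
function whose spectrum omits an interval. Kargaev and Volberg
\cite{KV92} found a non-zero function with support of finite measure
whose spectrum omits a set of infinite measure.

Nazarov and Olevskii \cite{NO17} went much further.

\begin{theorem}
There is a set $S\subset\R$ with $0<|S|<\infty$ such that the spectrum
$Q$ of the function $F=1_S\in L^2(\R)$ satisfies
$$
|Q\cap(-R,R)|=o(R)\quad\text{as } R\to\infty\,.
$$
\end{theorem}

Their proof iterates the perturbation
$$
f\mapsto f+f(1-f)\cos kt\,.
$$
It selects the frequencies inductively, follows the spectra from step
to step, sums a chain of energy identities, and identifies the limit
of the resulting orthogonal series. The extensions by Kislyakov
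\cite{Kis18} and by Kislyakov and Perstneva \cite{KP20} are built on
the same iteration.

We borrow this perturbation but apply it only once, so those four
steps disappear. The set containing the spectrum is written down in
advance, and $F$ is a generic point of a weakly compact set. Besides
weak compactness, we need only Baire's category theorem and the
Riemann--Lebesgue lemma. The price is that we get no formula for $F$.

This way of choosing $F$ comes from the theory of differential
inclusions \cite{Cel80}, \cite{Kir03}. We follow the scheme of
De~Lellis and Sz\'ekelyhidi \cite[Section~4]{DS09}; see also the model
problem $|u|=1$ in \cite{Sz}. The fact proved in \ref{choice} is
classical (cf.\ \cite{Nam67}). What we add is a class of functions for
which this scheme gives the theorem.

\section{Proof}

\subsection{}\label{setup}
Let
$$
\varphi(t):=\Bigl(\frac{\sin t}{t}\Bigr)^2,\qquad
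\Lambda:=\bigcup_{n\ge1}\{\xi\in\R:\ n^3\le|\xi|\le n^3+n\}\,.
$$
Then $\wh\varphi(\xi)=\pi\max\{1-|\xi|/2,\,0\}$, the set $\Lambda$ is
closed, and $|\Lambda\cap(-R,R)|\le2R^{2/3}$.

Call $f\in L^1(\R)$ {\em admissible} if $0\le f\le1$ and
$\spec(f-\varphi)$ is a bounded subset of $\Lambda$. For example,
$\varphi$ is admissible. Since $0\notin\Lambda$, every admissible $f$
satisfies
$$
\|f\|^2\le\int_\R f=\int_\R\varphi=\pi\,.
$$
Hence the weak closure $K$ of the set of admissible functions in
$L^2(\R)$ is weakly compact. We give $K$ the weak topology.

Closed convex sets are weakly closed, so every $F\in K$ satisfies
$$
0\le F\le1\ \text{ a.e.\ on }\R\,,\qquad
\wh F=\wh\varphi\ \text{ a.e.\ on }\R\setminus\Lambda\,.
$$
It is therefore enough to find an indicator function $F=1_S$ in $K$.
Indeed, the second condition gives $F\ne0$ and
$Q\subset[-2,2]\cup\Lambda$, while $|S|=\|F\|^2<\infty$.

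\subsection{}\label{choice}
Consider the closed balls $B\subset L^2(\R)$ with positive rational
radii and with centers in a fixed countable norm-dense set. Each
$B\cap K$ is closed in $K$, so its boundary in $K$ is nowhere dense.
By Baire's theorem, a non-empty compact Hausdorff space is not a
countable union of nowhere dense sets. So we can fix $F\in K$ lying on
none of these boundaries.

Thus $B\cap K$ is a neighborhood of $F$ whenever $F\in B$. Since $B$
can be taken arbitrarily small, for every $\eps>0$ there is an open
subset $U$ of $K$ such that $F\in U$ and
\begin{equation}\label{small}
\|f-g\|\le\eps\qquad(f,g\in U)\,.
\end{equation}

\subsection{}
We claim that $F$ is an indicator function. Given $\eps>0$, take $U$
as above. By the definition of $K$, it contains an admissible function
$f$. Put
$$
h:=f(1-f)\,,\qquad g_n(t):=f(t)+h(t)\cos k_nt\,,\qquad
k_n:=n^3+\frac n2\,.
$$
Then
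$$
0\le f^2=f-h\le g_n\le f+h=1-(1-f)^2\le1\,.
$$
Like $f$, the function $h=f-f^2$ is integrable and has bounded
spectrum. As soon as $\spec h\subset[-n/2,n/2]$, both sets
$\pm k_n+\spec h$ lie in $\Lambda$, and so $g_n$ is admissible.

By the Riemann--Lebesgue lemma, $g_n\to f$ weakly and
$$
\|g_n-f\|^2=\frac12\int_\R h(t)^2(1+\cos2k_nt)\,dt
\longrightarrow\frac12\|h\|^2\,.
$$
The weak convergence puts $g_n$ in $U$ for large $n$, so
\eqref{small} yields $\|h\|\le\sqrt2\,\eps$. Since $x(1-x)$ is
$1$-Lipschitz on $[0,1]$, we get
$$
\|F(1-F)\|\le\|h\|+\|F-f\|\le(\sqrt2+1)\,\eps\,.
$$
As $\eps$ is arbitrary, $F(1-F)=0$ almost everywhere, and the theorem
is proved.

\begin{remark}
In this proof, $\Lambda$ may be any closed symmetric set that omits
$0$ and contains intervals with lengths tending to infinity (take
their midpoints for $k_n$). Also, $\varphi$ may be any non-zero
integrable function with bounded spectrum and $0\le\varphi\le1$. We
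obtain a set $S$ such that
$$
\wh{1_S}=\wh\varphi\ \text{ on }\R\setminus\Lambda\,,
\quad\text{and hence}\quad |S|=\int_\R\varphi\,.
$$
Placing the intervals far apart makes $|Q\cap(-R,R)|$ grow as slowly
as we please, as in \cite{NO17}.

Kislyakov's refinement \cite{Kis18} on the line also follows: $S$ can
have the same measure as a given set $E$, $0<|E|<\infty$, with
$|S\triangle E|$ arbitrarily small. Let $\varphi$ be a Fej\'er mean of
$1_E$, and remove from $\Lambda$ a bounded symmetric open interval
containing $\spec\varphi$. Then $|S|=|E|$ and $1_S-\varphi$ is
orthogonal to $\varphi$, so
$$
\|1_S-1_E\|\le\bigl(|E|-\|\varphi\|^2\bigr)^{1/2}+\|\varphi-1_E\|\,.
$$
The right-hand side tends to $0$ as the order of the mean grows.
\end{remark}

\end{document}
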